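\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}

\title[Robust estimates up to the boundary]{Robust heat kernel and Green function estimates up to the boundary}
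\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp two-sided bounds, valid up to the boundary, for the Dirichlet heat kernel and the Green function of nonlocal operators of order $\alpha\in(0,2)$ with measurable kernels in uniform domains. The constants do not degenerate as $\alpha\to2-$. For the Green function the kernel may be anisotropic. The bounds consist of two terms, and both are needed: the constants in the known product formulas can grow like $(2-\alpha)^{-1}$, even in convex domains. The results come from a general theorem on symmetric Markov processes in doubling spaces, which also gives two-sided bounds for the Dirichlet heat kernel of diffusions with jumps in Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The heat kernel $p^{(\alpha)}$ of the fractional Laplacian converges to the Gaussian kernel as $\alpha\to2-$. Its polynomial tail disappears at a linear rate: for $x\ne y$,
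\[
\lim_{\alpha\to2}\,\lim_{t\to0}\frac{p^{(\alpha)}(t;x,y)}{(2-\alpha)\,t\,|x-y|^{-d-\alpha}}=\frac{2}{|B_1|}.
\]
In a Lipschitz domain $\Omega$, the Dirichlet heat kernel is described for bounded times by the factorization
\begin{equation}\label{eq:fact}
p_\Omega(t;x,y)\asymp S_t(x)\,S_t(y)\,p(t;x,y),\qquad S_t(x)=\int_\Omega p_\Omega(t;x,z)\d z .
\end{equation}
This is due to Bogdan, Grzywny and Ryznar \cite{BGR10} for fixed $\alpha<2$. For $\alpha=2$ it is due to Varopoulos \cite{Var03}, with the usual change of constants in the exponential. One would like a single estimate that contains both results, is \emph{robust} in the sense that its constants stay bounded as $\alpha\to2-$, and requires no regularity of the coefficients.

Kassmann, Kim and Lee \cite{KKL23} obtained robust bounds for the Green function of operators with measurable, possibly anisotropic kernels. Their bounds are sharp near the diagonal, and they pose the problem of finding robust bounds up to the boundary. They avoid the Dirichlet heat kernel, because the known estimates for it degenerate. In this paper we prove robust global bounds for both objects. The robust bounds turn out not to be of product form.

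We now describe the setting. Let $0<\alpha_0\le\alpha<2$ and $\Lambda\ge2$. Let $k:\Rd\times\Rd\setminus\operatorname{diag}\to[0,\infty)$ be measurable and symmetric, and set
\[
\cE_B(u,u)=\int_B\int_B(u(y)-u(x))^2k(x,y)\d y\d x .
\]
We write $\cE^\alpha_B$ if $k(x,y)=(2-\alpha)|x-y|^{-d-\alpha}$. The operator associated with $\cE=\cE_{\Rd}$ is $Lu(x)=2\,\mathrm{p.v.}\int(u(y)-u(x))k(x,y)\d y$. For an open set $\Omega$, let $p_\Omega$ be its heat kernel with zero exterior data and $G_\Omega=\int_0^\infty p_\Omega\d t$ its Green function. We define the survival probability $S_t$ as in \eqref{eq:fact}, and put
\[
M_t(x)=\int_0^tS_s(x)\d s,\qquad I_t(x,y)=\int_0^tS_s(x)S_{t-s}(y)\d s .
\]
Throughout, $\delta(x)=\operatorname{dist}(x,\Omega^c)$ and $D=\operatorname{diam}\Omega\in(0,\infty]$.

\begin{definition}\label{def:uniform}
An open set $\Omega$ is a \emph{$\Lambda$-uniform domain} if any $x,y\in\Omega$ are joined by a curve $\gamma:[0,l]\to\Omega$, parametrized by arc length, such that $l\le\Lambda|x-y|$ and $\delta(\gamma(s))\ge\Lambda^{-1}\min\{s,l-s\}$ for all $s$.
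\end{definition}

Bounded Lipschitz domains, NTA domains, half-spaces and $\Rd$ are uniform. Nothing is assumed about the thickness of the complement. We use the following conditions on $k$. The first two are those of \cite[Theorem 1.4]{KKL23}.

\begin{enumerate}
\item[($\cE_\ge$)] $\cE_B(u,u)\ge\Lambda^{-1}\cE^\alpha_B(u,u)$ for all balls $B$ and all $u\in L^2(B)$.
\item[(U)] $k(x,y)\le\Lambda(2-\alpha)|x-y|^{-d-\alpha}$ for a.e.\ $x,y$.
\item[(L1)] $\int_{\Omega\setminus B_r(x)}k(x,y)\d y\ge\Lambda^{-1}(2-\alpha)r^{-\alpha}$ for a.e.\ $x\in\Omega$ and all $0<r\le D/\Lambda$.
\item[(L2)] $k(x,y)\ge\Lambda^{-1}(2-\alpha)|x-y|^{-d-\alpha}$ for a.e.\ $x,y$.
\end{enumerate}

Our first result concerns the heat kernel. For $c>0$ and $r_t=t^{1/\alpha}$ let
\begin{equation}\label{eq:q}
q_c(t;x,y)=\frac{S_t(x)S_t(y)}{r_t^{d}}\exp\Big(-c\,\frac{|x-y|^2}{r_t^2}\Big)+\frac{(2-\alpha)\,I_t(x,y)}{(r_t+|x-y|)^{d+\alpha}} .
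\end{equation}

\begin{theorem}[Heat kernel]\label{thm:heat}
Let $\Omega\subset\Rd$ be a $\Lambda$-uniform domain and let $k$ satisfy \textup{($\cE_\ge$), (U), (L1)}. Then
\[
p_\Omega(t;x,y)\le C\,q_{1/C}(t;x,y)\qquad\text{for all }x,y\in\Omega,\ 0<t\le D^\alpha .
\]
If $k$ also satisfies \textup{(L2)}, then in the same range
\[
p_\Omega(t;x,y)\ge C^{-1}q_C(t;x,y).
\]
If moreover $\Omega$ is bounded, then $p_\Omega(t;x,y)\asymp e^{-\lambda_1t}D^{-d}S_{D^\alpha}(x)S_{D^\alpha}(y)$ for $t\ge D^\alpha$, where $\lambda_1$ is the first eigenvalue. All constants depend only on $d$, $\Lambda$, $\alpha_0$.
\end{theorem}

The next result does not require a pointwise lower bound on $k$ or a Harnack inequality.

\begin{theorem}[Green function]\label{thm:green}
Let $d\ge3$, let $\Omega$ be a $\Lambda$-uniform domain and let $k$ satisfy \textup{($\cE_\ge$), (U), (L1)}. For distinct $x,y\in\Omega$ put $r=|x-y|$, $U=\Omega\cap B_{r/8}(x)$, $W=\Omega\cap B_{r/8}(y)$ and
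\[
\cJ(x,y)=\int_U\int_WG_U(x,z)k(z,w)G_W(w,y)\d w\d z .
\]
Then
\begin{gather}
G_\Omega(x,y)\asymp r^{\alpha-d}S_{r^\alpha}(x)S_{r^\alpha}(y)+\cJ(x,y),\label{eq:green}\\
\cJ(x,y)\le C(2-\alpha)\frac{M_{r^\alpha}(x)M_{r^\alpha}(y)}{r^{d+\alpha}}\le\frac{C'}{2-\alpha}\,r^{\alpha-d}S_{r^\alpha}(x)S_{r^\alpha}(y).\label{eq:J}
\end{gather}
If $k$ also satisfies \textup{(L2)}, then
\begin{equation}\label{eq:green2}
G_\Omega(x,y)\asymp\frac{S_{r^\alpha}(x)S_{r^\alpha}(y)}{r^{d-\alpha}}+(2-\alpha)\frac{M_{r^\alpha}(x)M_{r^\alpha}(y)}{r^{d+\alpha}} .
\end{equation}
All constants depend only on $d$, $\Lambda$, $\alpha_0$.
\end{theorem}

For rough kernels or rough domains the decay of $S_t$ at the boundary is not given by a fixed power of $\delta$. For stable operators in smooth domains it is, and the bounds become explicit.

\begin{corollary}\label{cor:smooth}
Let $d\ge3$ and let $\Omega$ be a bounded $C^{1,1}$ domain. Let $k(x,x+h)=(2-\alpha)a(h/|h|)|h|^{-d-\alpha}$ satisfy \textup{($\cE_\ge$)} and \textup{(U)}. Then \textup{(L1)} holds with a larger $\Lambda$. For $t\le D^\alpha$ we have $S_t(x)\asymp1\wedge\delta(x)^{\alpha/2}t^{-1/2}$ and $I_t(x,y)\asymp tS_t(x)S_t(y)$, and
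\[
G_\Omega(x,y)\asymp|x-y|^{\alpha-d}\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^{\alpha/2}\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^{\alpha/2}.
\]
The constants depend only on $\Omega$, $\Lambda$, $\alpha_0$.
\end{corollary}

For $\alpha$ close to $2$ the operator $L$ behaves like a diffusion with rare jumps. Our method applies to actual diffusions with jumps as well.

\begin{theorem}[Diffusions with jumps]\label{thm:mixed}
Let $A$ be a measurable field of symmetric matrices with $\Lambda^{-1}\le A\le\Lambda$, let $k$ satisfy \textup{(U)} and \textup{(L2)}, and let $\Omega$ be a $\Lambda$-uniform domain. Let $p_\Omega$, $S_t$, $I_t$ refer to the operator $\operatorname{div}(A\nabla)+L$, and define $q_c$ by \eqref{eq:q} with $r_t=t^{1/2}\vee t^{1/\alpha}$. Then
\[
C^{-1}q_C(t;x,y)\le p_\Omega(t;x,y)\le Cq_{1/C}(t;x,y)\qquad\text{for }x,y\in\Omega,\ r_t\le D,
\]
where $C$ depends only on $d$, $\Lambda$, $\alpha$.
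\end{theorem}

The last result shows that the two terms cannot be merged into a product, and that the factor $(2-\alpha)^{-1}$ in \eqref{eq:J} is optimal. For $\theta\in(0,1)$ consider the convex domain
\[
\Omega_\theta=\{(x',x_d):|x'|<\theta(1-|x_d|)\},\qquad\Omega_\theta^\pm=\Omega_\theta\cap B_{1/4}(\pm e_d).
\]

\begin{theorem}[Failure of factorization]\label{thm:sharp}
Let $d\ge3$ and let $k$ satisfy \textup{(U)} and \textup{(L2)}.
\begin{enumerate}[(i)]
\item There are $\theta,c>0$, depending only on $d$, $\Lambda$, $\alpha_0$, such that the Green function $G$ of $L$ on $\Omega_\theta$ satisfies
\[
\sup_{x,\bar x\in\Omega_\theta^+,\ y,\bar y\in\Omega_\theta^-}\frac{G(x,y)\,G(\bar x,\bar y)}{G(x,\bar y)\,G(\bar x,y)}\ge\frac{c}{2-\alpha}.
\]
\item For the operator of Theorem \ref{thm:mixed} there are $\theta,c>0$ such that, for all $0<t\le1$,
\[
\sup_{x\in\Omega_\theta^+,\ y\in\Omega_\theta^-}\frac{p_{\Omega_\theta}(t;x,y)}{S_t(x)S_t(y)\,p(t;x,y)}\ge c\,t^{\alpha/2-1}.
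\]
In particular, \eqref{eq:fact} is false for $\Delta-(-\Delta)^{\alpha/2}$ in $\Omega_\theta$.
\end{enumerate}
\end{theorem}

We add some comments on the assumptions.
\begin{enumerate}[(i)]
\item In a uniform domain, (L2) implies ($\cE_\ge$) and (L1) with a larger $\Lambda$; see Lemma \ref{lem:geometry}(i).
\item Condition (L1) has no counterpart in \cite{KKL23}. It says that at each point and each scale a fixed proportion of the jumps allowed by (U) occurs and lands in $\Omega$. We do not treat pairs $(k,\Omega)$ that violate it.
\end{enumerate}

\begin{example}\label{ex:C1}
Suppose that there is $c>0$ with the following property. For a.e.\ $x$, every $s\le1$ and every half $H$ of the ball $B_s(x)$,
\[
|\{y\in H:k(x,y)\ge c(2-\alpha)|x-y|^{-d-\alpha}\}|\ge cs^d .
\]
Then (L1) holds in every bounded $C^1$ domain. Indeed, for small $s$ and $x\in\Omega$ one can choose $H$ with $|H\setminus\Omega|\le cs^d/4$, and one can also discard a ball $B_{c's}(x)$ of volume $cs^d/4$. This covers the classes of kernels listed in \cite[Example 1.8]{KKL23}. Among them are kernels bounded below only on a double cone whose axis depends measurably on $x$.
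\end{example}

We turn to earlier work. For diffusions, sharp Dirichlet heat kernel bounds were proved in smooth domains in \cite{Zha02}, in Lipschitz domains in \cite{Var03}, and in inner uniform domains of metric spaces in \cite{GySC11,Lie22}. For fixed $\alpha<2$ we refer to \cite{CKS10,BGR10,CKSV20} for the heat kernel and to \cite{Jak02,KiWe24} for the Green function. The last of these papers treats H\"older continuous kernels in $C^{1,\gamma}$ domains. Robust Green function bounds for the fractional Laplacian in smooth domains were derived from explicit formulas in \cite{Che99,ChSo04}. On the whole space, heat kernel bounds for measurable kernels are proved in \cite{ChKu03,KaWe21}, and bounds uniform in $\alpha$ for equations driven by stable noise in \cite{LRW26}. For $\Delta-(-\Delta)^{\alpha/2}$, Dirichlet heat kernel bounds in $C^{1,1}$ sets are proved in \cite{CKS11}. To our knowledge, Theorems \ref{thm:heat} and \ref{thm:mixed} are new in Lipschitz domains even for constant coefficients.

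It is known that narrow cones are special, both for the limit $\alpha\to2-$ \cite{TTV18} and for the boundary Harnack principle for diffusions with jumps \cite{ChWa24}. Heat kernel bounds that are not of product form occur for kernels that degenerate at the boundary \cite{CKSV22}.

\begin{remark}
The main step is Proposition \ref{prop:key}. It says that a path which survives for a while reaches the interior with conditional probability bounded below. For fixed $\alpha$, one proves such statements by letting the process jump into the interior \cite{Bog97,BGR10}, and this costs a factor $2-\alpha$. For diffusions one uses the box argument \cite{BaBu91,Aik01}, which does not control long jumps. We combine the two mechanisms in one iteration, in which jumps into the interior are used only to pay for other jumps. The factors $2-\alpha$ then cancel. The iteration is related to the one in \cite{DSSa20}. The use of a polynomial lower bound near the boundary to obtain an upper bound goes back to \cite{DaSi84}. We separate large jumps as in \cite{BGK09}.
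\end{remark}

In Section \ref{sec:prelim} we state the general result, Theorem \ref{thm:general}, check its hypotheses for our operators, and collect auxiliary facts. Section \ref{sec:survival} contains the main step. The upper and lower heat kernel bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:green} deals with the Green function, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

In this section we introduce a setting in which the rate of jumps may be arbitrarily small compared with the speed of the process. This is the source of robustness.

Let $\cX$ be a metric space whose closed bounded sets are compact. We write $|x-y|$ for the distance. Let $\mu$ be a Radon measure with full support such that $V(x,r)=\mu(B_r(x))$ satisfies $V(x,2r)\le\Lambda V(x,r)$. Let $\phi$ be an increasing bijection of $[0,\infty)$ and let $\nu:(0,\infty)\to[0,\infty)$ be nonincreasing. We assume $\nu\phi\le\Lambda$ and, for $0<r\le R$,
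\begin{equation}\label{eq:scaling}
\frac1\Lambda\Big(\frac Rr\Big)^{1/\Lambda}\le\frac{\phi(R)}{\phi(r)}\le\Lambda\Big(\frac Rr\Big)^{\Lambda},\qquad
\frac1\Lambda\Big(\frac Rr\Big)^{1/\Lambda}\nu(R)\le\nu(r)\le\Lambda\Big(\frac Rr\Big)^{\Lambda}\nu(R).
\end{equation}
The case $\nu\equiv0$ is allowed. Put $j(x,r)=\nu(r)/V(x,r)$.

Let $X$ be a conservative $\mu$-symmetric Hunt process on $\cX$ with L\'evy system $J(x,y)\mu(\mathrm dy)\d t$, where $J$ is symmetric. Let $\tau_U$ be the exit time from an open set $U$. We assume that the process killed at $\tau_U$ has a transition density $p_U$ that is continuous on $(0,\infty)\times U\times U$. We extend $p_U$ by zero and write $p=p_\cX$. Let $\Omega\subset\cX$ be a $\Lambda$-uniform domain and $\zeta=\tau_\Omega$. Thus $S_t(x)=\P_x(\zeta>t)$ and $M_t(x)=\E_x[\zeta\wedge t]$. Consider the following conditions.
\begin{enumerate}
\item[(A1)] $p(\phi(r);x,y)\le\Lambda/V(x,r)$ for all $x,y$ and $r>0$.
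\item[(A2)] $p_{B_{\Lambda r}(z)}(\phi(r);x,y)\ge\Lambda^{-1}/V(z,r)$ for all $z$, $r>0$ and $x,y\in B_{r/\Lambda}(z)$.
\item[(A3)] $J(x,y)\le\Lambda j(x,|x-y|)$ for a.e.\ $x,y$.
\item[(A4)] $\int_{\Omega\setminus B_r(x)}J(x,y)\mu(\mathrm dy)\ge\Lambda^{-1}\nu(r)$ for a.e.\ $x\in\Omega$ and all $0<r\le D/\Lambda$.
\item[(A5)] $J(x,y)\ge\Lambda^{-1}j(x,|x-y|)$ for a.e.\ $x,y\in\Omega$.
\end{enumerate}
The Gaussian or sub-Gaussian decay is measured by
\[
N(t,R)=\inf\{n\in\N:n\,\phi(R/n)\le t\}\in\{1,2,\dots,\infty\}.
\]
For instance, $N(t,R)\asymp1+(R^\beta/t)^{1/(\beta-1)}$ if $\phi(r)=r^\beta$ with $\beta>1$.

\begin{theorem}[General bounds]\label{thm:general}
Assume \textup{(A1)--(A4)}. There are $c,C>0$, depending only on $\Lambda$, such that for $x,y\in\Omega$, $0<r\le D$ and $t=\phi(r)$,
\begin{align}
p_\Omega(t;x,y)&\le C\,\frac{S_t(x)S_t(y)}{V(x,r)}\,e^{-cN(Ct,|x-y|)}+C\,j(x,r+|x-y|)\,I_t(x,y),\label{eq:gen-up}\\
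p_\Omega(t;x,y)&\ge c\,\frac{S_t(x)S_t(y)}{V(x,r)}\,e^{-CN(ct,|x-y|)}.\label{eq:gen-low}
\end{align}
If \textup{(A5)} holds as well, then also
\begin{equation}\label{eq:gen-jump}
p_\Omega(t;x,y)\ge c\,j(x,r+|x-y|)\,I_t(x,y).
\end{equation}
\end{theorem}

Conditions (A1)--(A3) and (A5) are the usual interior estimates for symmetric Dirichlet forms; see \cite{CKW20}. For $\nu\equiv0$ one recovers bounds of the type in \cite{GySC11,Lie22}, for uniform rather than inner uniform domains.

\begin{lemma}\label{lem:verify}
Let $\nu(r)=(2-\alpha)r^{-\alpha}$.
\begin{enumerate}[(i)]
\item Under \textup{($\cE_\ge$)} and \textup{(U)}, the process generated by $L$ fits the above setting with $\phi(r)=r^\alpha$. It satisfies \textup{(A1)--(A3)} with a constant depending only on $d$, $\Lambda$, $\alpha_0$.
\item The same holds for the operator of Theorem \ref{thm:mixed}, with $\phi(r)=r^2\wedge r^\alpha$ and a constant depending only on $d$, $\Lambda$, $\alpha$.
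\end{enumerate}
In both cases $J=2k$, so that \textup{(L1)} gives \textup{(A4)} and \textup{(L2)} gives \textup{(A5)}.
\end{lemma}

\begin{proof}
(i) We have $\cE(u,u)\asymp\int|\xi|^\alpha|\hat u|^2\d\xi$ uniformly in $\alpha\ge\alpha_0$. Hence $\cE$ is a regular Dirichlet form, and it is conservative by \cite{MaUe11}. Moreover, $\|u\|_2^2\le Cr^\alpha\cE(u,u)+Cr^{-d}\|u\|_1^2$ for all $r>0$, and Nash's argument gives (A1).

We use two results of \cite[Theorems 1.1 and 1.2]{FeKa13}, whose hypotheses follow from ($\cE_\ge$) and (U). First, bounded solutions of $\partial_tu=Lu$ are locally H\"older continuous. Hence the kernels $p_U$ are continuous and, as in \cite{ChKu03}, the process can be started at every point. Second, a solution in $(s,s+2)\times B_2$ that is nonnegative in $(s,s+2)\times\Rd$ satisfies
\begin{equation}\label{eq:whi}
\int_s^{s+2^{-\alpha}}\!\!\int_{B_{1/2}}u\le C\inf_{(s+2-2^{-\alpha},s+2)\times B_{1/2}}u,\qquad C=C(d,\Lambda,\alpha_0).
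\end{equation}
Let $P_t$ be the semigroup killed outside $B_3$, and fix a smooth nonzero $\eta$ with $0\le\eta\le\mathbf 1_{B_{1/2}}$. The spectral theorem and Jensen's inequality give
\[
\langle P_t\eta,\eta\rangle\ge\|\eta\|_2^2\exp\big(-t\,\cE(\eta,\eta)/\|\eta\|_2^2\big)\ge c\qquad\text{for }t\le3 .
\]
By \eqref{eq:whi} with $s\in[1,2]$ we get $P_t\mathbf 1_{B_{1/2}}\ge c$ on $B_{1/2}$ for $t\in[3,4]$. Now \eqref{eq:whi} with $s=3$ and $u=p_{B_3}(\cdot\,;x,\cdot)$ gives $p_{B_3}(5;x,y)\ge c$ for $x,y\in B_{1/2}$. Scaling yields (A2).

(ii) By \cite{ChKu10}, the process is conservative, bounded caloric functions are H\"older continuous, and $p(t;x,y)$ is bounded above and below by expressions of the form
\[
C\,r_t^{-d}\wedge C\big(t^{-d/2}e^{-c|x-y|^2/t}+t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}\big).
\]
This gives (A1), the bound $p(t;x,y)\ge cr_t^{-d}$ for $|x-y|\le r_t$, and the bound $p(t;x,y)\le C|x-y|^{-d}$. By the strong Markov property, $p_{B_{Kr}(z)}(\phi(r);x,y)\ge cr^{-d}-C(Kr)^{-d}$ for $x,y\in B_{r/2}(z)$ and $K\ge1$. Taking $K$ large gives (A2).
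\end{proof}

Until the end of the proof of Theorem \ref{thm:general} we assume (A1)--(A4). Constants $c,C$ depend only on $\Lambda$ and may change from line to line. Further dependence is shown by a subscript. The hypotheses are invariant under rescaling of distance, time and measure, so we may normalize a given scale to $r=\phi(r)=1$. We use without comment that $V(x,R)\le C(R/r)^{C}V(y,r)$ whenever $r\le R$ and $|x-y|\le R$. Summing (A3) over dyadic annuli gives
\begin{equation}\label{eq:tail}
\int_{\cX\setminus B_r(x)}J(x,y)\mu(\mathrm dy)\le C\nu(r).
\end{equation}

The following geometric facts are well known.

\begin{lemma}\label{lem:geometry}
Let $x\in\Omega$.
\begin{enumerate}[(i)]
\item For $0<r<D/4$ there is $x_r\in\Omega$ with $|x_r-x|=r$ and $\delta(x_r)\ge r/\Lambda$.
\item A curve as in Definition \ref{def:uniform} satisfies $\delta(\gamma(s))\ge(s+\delta(\gamma(0)))/(3\Lambda)$ for $s\le l/2$.
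\item There is $\beta_0=\beta_0(\Lambda)>0$ such that, for $0<r\le D$ and $s>0$,
\[
\mu(\{z\in\Omega\cap B_r(x):\delta(z)<sr\})\le Cs^{\beta_0}V(x,r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), join $x$ to a point at distance more than $2r$, and take a point of the curve at distance $r$ from $x$. For (ii), use $\delta(\gamma(s))\ge\max\{\delta(\gamma(0))-s,\,s/\Lambda\}$.

For (iii), let $E(u,\rho)=\{z\in\Omega\cap B_\rho(x):\delta(z)<u\}$ and $H=2\Lambda+2$. Suppose $u\le r/(4H)$. By (i), for each $z\in E(u,\rho)$ the ball of radius $u$ around $z_{2\Lambda u}$ lies in $B_{Hu}(z)$ and in $E(Hu,\rho+Hu)\setminus E(u,\rho)$. Summing over a maximal $2Hu$-separated subset of $E(u,\rho)$, we get
\[
\mu(E(u,\rho))\le C\mu\big(E(Hu,\rho+Hu)\setminus E(u,\rho)\big).
\]
Hence $\mu(E(u,\rho))\le\frac{C}{C+1}\mu(E(Hu,\rho+Hu))$. We iterate this from $(u,\rho)=(sr,r)$ as long as $u\le r/(4H)$. The radius stays below $2r$, and (iii) follows.
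\end{proof}

We write $B^*(x,r)$ for the ball of radius $r/(2\Lambda)$ around $x_r$. It lies in $B_{2r}(x)$, its measure is comparable to $V(x,r)$, and $\delta\ge r/(2\Lambda)$ on it.

We close this section with two estimates for exit times. Let $\xi_\ell$ be the time of the first jump of length greater than $\ell$.

\begin{lemma}\label{lem:exit}
\begin{enumerate}[(i)]
\item For every $\epsilon>0$ there is $\eta=\eta(\epsilon,\Lambda)\in(0,1)$ such that $\P_x(\tau_{B_r(x)}\le\eta\phi(r))\le\epsilon$ for all $x$ and $r$.
\item Let $\phi(1)=1$, $R>0$ and $m\in\N$. Then
\[
\P_x\big(\tau_{B_R(x)}\le1,\ \tau_{B_R(x)}<\xi_{R/(4m)}\big)\le C_m\big(2^{-N(C,R)}+\nu(R)^m\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\ell>0$, let $\vartheta_0=0$ and let $\vartheta_{i+1}$ be the first exit time from $B_\ell(X_{\vartheta_i})$ after $\vartheta_i$. The distance between $X_{\vartheta_i}$ and $X_{\vartheta_{i+1}}$ is at most $\ell$ plus the length of the jump at time $\vartheta_{i+1}$.

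(i) By (A2), $\P_z(\tau_{B_\ell(z)}>\phi(\ell/\Lambda))\ge c$. Choose $n$ with $(1-c)^n\le\epsilon/2$ and let $\ell=r/(4n)$. If $\tau_{B_r(x)}\le t<\xi_\ell$, then $\vartheta_n\le t$. For $t\le\phi(\ell/\Lambda)$ this has probability at most $(1-c)^n$. By \eqref{eq:tail}, $\P_x(\xi_\ell\le t)\le Ct\nu(\ell)\le Ct/\phi(\ell)$. The claim now follows from \eqref{eq:scaling}.

(ii) Let $\eta$ correspond to $\epsilon=1/16$. Let $1\le n<N(C,R)$ and $\ell=R/(8n)$. Then $n\phi(R/n)>C$, and we fix $C$ so large that this implies $n\eta\phi(\ell)\ge2$.

By \eqref{eq:tail} and the strong Markov property, the probability of at least $2m$ jumps longer than $\ell$ during $[0,1]$ is at most $(Cn^\Lambda\nu(R))^{2m}$. Suppose there are fewer, and the event in (ii) occurs. Up to time $\vartheta_n\wedge\tau_{B_R(x)}$ the displacement is then at most $2n\ell+R/2<R$. Hence $\vartheta_n\le1$, and at least $n/2$ of the increments $\vartheta_{i+1}-\vartheta_i$, $i<n$, are at most $\eta\phi(\ell)$. This has probability at most $2^n16^{-n/2}=2^{-n}$. So the probability in (ii) is at most
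\[
2^{-n}+(Cn^\Lambda\nu(R))^{2m}.
\]
We may assume $N(C,R)\ge2$ and $\nu(R)\le1/2$. We take $n=\min\{N(C,R)-1,\lceil m\log_2(1/\nu(R))\rceil\}$, or let $n\to\infty$ if both numbers are infinite.
\end{proof}

\section{Survival probabilities}\label{sec:survival}

The aim of this section is to bound the probability of survival by the heat kernel at an interior point. We begin with a crude lower bound, obtained by chaining. By (A2), if $B_{\Lambda s}(z)\subset U$ and $|z-z'|\le s/(2\Lambda)$, then
\begin{equation}\label{eq:step}
\P_y\big(X_{\phi(s)}\in B_{s/(2\Lambda)}(z'),\ \tau_U>\phi(s)\big)\ge c\qquad\text{for }y\in B_{s/\Lambda}(z).
\end{equation}

\begin{lemma}\label{lem:chain}
There are $T_0,\beta_1\ge1$, depending only on $\Lambda$, with the following property. If $z,w\in\Omega$, $|z-w|\le9r$, $\delta(w)\ge r/(2\Lambda)$ and $T_0\phi(r)\le t\le K\phi(r)$, then
\[
p_{\Omega\cap B_{10\Lambda r}(z)}(t;z,w)\ge\frac{c_K}{V(z,r)}\Big(1\wedge\frac{\delta(z)}r\Big)^{\beta_1}.
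\]
\end{lemma}

\begin{proof}
Let $r=\phi(r)=1$, $U=\Omega\cap B_{10\Lambda}(z)$ and $\delta_0=1\wedge\delta(z)$. Join $z$ to $w$ by a curve $\gamma$ as in Definition \ref{def:uniform}. Then $l\le9\Lambda$. Lemma \ref{lem:geometry}(ii), applied from both ends, gives $\delta(\gamma(s))\ge c(s+\delta_0)$ on $[0,l]$. For a small constant $\lambda=\lambda(\Lambda)$ define
\[
s_0=0,\qquad r_i=\lambda(s_i+\delta_0),\qquad s_{i+1}=\min\{l,\,s_i+r_i/(2\Lambda)\},
\]
and stop at the first $n$ with $s_n=l$. For small $\lambda$ we have $B_{\Lambda r_i}(\gamma(s_i))\subset U$. The radii $r_0,\dots,r_{n-1}$ form a geometric sequence with ratio $1+\lambda/(2\Lambda)$ and are at most $10\Lambda\lambda$. Hence $n\le C\log(2/\delta_0)$ and, by \eqref{eq:scaling}, $t'=\sum_{i<n}\phi(r_i)\le T_0-1$ for a suitable $T_0$. By \eqref{eq:step},
\[
\P_z\big(|X_{t'}-w|<5\lambda,\ \tau_U>t'\big)\ge c^n\ge c\,\delta_0^{\beta_1}.
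\]

Let $r_*=1/(2\Lambda^2)$, so that $B_{\Lambda r_*}(w)\subset U$. Divide the remaining time $t-t'\in[1,K]$ into $\lceil(t-t')/\phi(r_*)\rceil$ equal parts of length $\phi(r')$. Then $c_0r_*\le r'\le r_*$ with $c_0=c_0(\Lambda)$. We require $5\lambda\le c_0r_*/\Lambda$. Now apply \eqref{eq:step} with centre $w$ on all parts but the last, and (A2) on the last one.
\end{proof}

The next proposition is the core of the paper. Set $T=T_0+1$.

\begin{proposition}\label{prop:key}
Let $x\in\Omega$, $0<r<D/4$ and $\sigma=\tau_{B_r(x)}\wedge\phi(r)$. For $T\phi(r)\le t\le K\phi(r)$ and $w\in B^*(x,r)$,
\[
\P_x(\sigma<\zeta)+\nu(r)\,\E_x[\sigma\wedge\zeta]\le C_K\,V(x,r)\,p_{\Omega\cap B_{12\Lambda r}(x)}(t;x,w).
\]
\end{proposition}

\begin{proof}
Normalize $r=\phi(r)=V(x,r)=1$ and put $\varepsilon=\nu(1)\le\Lambda$. Let $Z$ be the space-time process, which under $\P_{s,z}$ is given by $Z_{s'}=(s+s',X_{s'})$ with $X_0=z$. Put
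\[
\rho_i=\tfrac12(1+2^{-i}),\qquad Q_i=[0,\rho_i)\times B_{\rho_i}(x).
\]
Let $\sigma$ denote the exit time of $Z$ from $Q_0$. Under $\P_{0,x}$ this agrees with the time in the statement. On $[0,1]\times\Omega$ define
\[
u(s,z)=\P_{s,z}(\sigma<\zeta),\qquad h(s,z)=\E_{s,z}[\sigma\wedge\zeta],\qquad v(s,z)=p_{\Omega\cap B_{12\Lambda}(x)}(t-s;z,w).
\]
For every stopping time $\tau\le\sigma$, the strong Markov property gives
\begin{equation}\label{eq:markov}
\begin{gathered}
u(s,z)=\E_{s,z}[u(Z_\tau);\tau<\zeta],\qquad v(s,z)\ge\E_{s,z}[v(Z_\tau);\tau<\zeta],\\
h(s,z)=\E_{s,z}[h(Z_\tau);\tau<\zeta]+\E_{s,z}[\tau\wedge\zeta].
\end{gathered}
\end{equation}
By Lemma \ref{lem:chain},
\begin{equation}\label{eq:v-low}
v(s,z)\ge c_K(1\wedge\delta(z))^{\beta_1}\qquad\text{for }s\in[0,1],\ z\in\Omega,\ |z-x|\le2 .
\end{equation}
With $\beta=\beta_0/\beta_1$, Lemma \ref{lem:geometry}(iii) therefore yields
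\begin{equation}\label{eq:level}
\mu(\{z\in\Omega\cap B_1(x):v(s,z)<\lambda\})\le C_K\lambda^\beta\qquad\text{for all }\lambda>0,\ s\in[0,1].
\end{equation}

\emph{Step 1: $u(0,x)\le C\varepsilon h(0,x)+C_Kv(0,x)$.} We show by induction that
\begin{equation}\label{eq:ind}
u\le H_0\,\varepsilon h+H_1(1-2^{-n})\,v+b^{-n}\qquad\text{on }Q_n\cap([0,1]\times\Omega),
\end{equation}
where $b\ge2^{\Lambda+1}$, $H_0$ and $H_1$ will be chosen independently of $n$. The claim follows as $n\to\infty$.

For $n=0$, \eqref{eq:ind} holds because $u\le1$. Assume it for the indices $0,\dots,n$, and put
\[
f=u-H_0\,\varepsilon h-H_1(1-2^{-n-1})\,v .
\]
Then $f\le1$ everywhere, $f\le b^{-i}$ on $Q_i$ for $i\le n$, and
\begin{equation}\label{eq:f}
f\le b^{-n}-H_12^{-n-1}v\qquad\text{on }Q_n .
\end{equation}
Fix $(s,z)\in Q_{n+1}$ with $z\in\Omega$. Let $\eta$ be given by Lemma \ref{lem:exit}(i) for $\epsilon=1/(2b)$, and set
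\[
g=2^{-n-3}=\tfrac12(\rho_n-\rho_{n+1}),\qquad t_n=\min\{\eta\phi(g),g\},\qquad\tau=t_n\wedge\tau_{B_g(z)} .
\]
Then $\tau\le\sigma$, and the time coordinate of $Z_\tau$ is less than $\rho_n$. By \eqref{eq:markov},
\begin{equation}\label{eq:split}
f(s,z)\le\E_{s,z}[f_+(Z_\tau);\tau<\zeta]-H_0\,\varepsilon\,\E_z[\tau\wedge\zeta].
\end{equation}
We split the first expectation into parts $E_1,E_2,E_3$, according to the events
\[
\{X_\tau\notin B_{\rho_n}(x)\},\qquad\{X_\tau\in B_{\rho_n}(x),\ \tau_{B_g(z)}\le t_n\},\qquad\{\tau_{B_g(z)}>t_n\}.
\]

On the first event the process jumps at time $\tau$, from a point at distance at most $\rho_n-g$ from $x$. If it lands in $B_{\rho_i}(x)\setminus B_{\rho_{i+1}}(x)$ with $i<n$, the jump has length at least $2^{-i-4}$, and $f(Z_\tau)\le b^{-i}$. If it lands outside $B_1(x)$, the jump has length at least $1/8$. The L\'evy system, \eqref{eq:tail} and \eqref{eq:scaling} give
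\[
E_1\le C\,\E_z[\tau\wedge\zeta]\sum_{i\ge0}b^{-i}\nu(2^{-i-4})\le C\varepsilon\,\E_z[\tau\wedge\zeta].
\]
We take $H_0$ to be the last constant. Then $E_1$ is absorbed by the negative term in \eqref{eq:split}.

By the choice of $\eta$, we have $E_2\le b^{-n}\epsilon=b^{-n-1}/2$.

On the third event $\tau=t_n$ and $Z_\tau\in Q_n$. By (A1), \eqref{eq:scaling} and doubling, $p(t_n;z,\cdot)\le C(2^n/\eta)^{\beta_2}$, where $\beta_2$ depends only on $\Lambda$. Hence \eqref{eq:f} and \eqref{eq:level} give
\[
E_3\le C_K\,b^{-n}\Big(\frac{2^n}\eta\Big)^{\beta_2}\Big(\frac{2^{n+1}b^{-n}}{H_1}\Big)^{\beta}.
\]
We fix $b$ so large that $(b/2)^\beta\ge2^{\beta_2}$. This determines $\eta$. Then we choose $H_1=H_1(\Lambda,K)$ so large that $E_3\le b^{-n-1}/2$ for all $n$. Now \eqref{eq:split} gives $f(s,z)\le b^{-n-1}$, which is \eqref{eq:ind} for $n+1$.

\emph{Step 2: $\varepsilon h(0,x)\le C_Kv(0,x)$.} Let $F=\{y:|y-x|\le2,\ \delta(y)\ge\kappa\}$. We claim that, for a small $\kappa=\kappa(\Lambda)$,
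\begin{equation}\label{eq:deep}
\int_FJ(z,y)\mu(\mathrm dy)\ge c\,\varepsilon\qquad\text{for a.e.\ }z\in\Omega\cap B_1(x).
\end{equation}
For $\ell\le1/\Lambda$, the integral of $J(z,\cdot)$ over $\Omega\setminus B_\ell(z)$ is at least $\nu(\ell)/\Lambda$ by (A4). The part outside $B_1(z)$ is at most $C\ell^{1/\Lambda}\nu(\ell)$ by \eqref{eq:tail} and \eqref{eq:scaling}. The part in $B_1(z)\cap\{\delta<\kappa\}$ is at most $C_\ell\kappa^{\beta_0}\nu(\ell)$ by (A3) and Lemma \ref{lem:geometry}(iii). Choosing first $\ell$ and then $\kappa$ small proves \eqref{eq:deep}.

Let $T_F$ be the entrance time into the closed set $F$, and let $\pi=\P_x(T_F\le\sigma,\ T_F<\zeta)$. The L\'evy system and \eqref{eq:deep} give $\pi\ge c\,\varepsilon\,\E_x[T_F\wedge\sigma\wedge\zeta]$. Since $\sigma\le1$ and $\varepsilon\le\Lambda$,
\[
\varepsilon h(0,x)\le\varepsilon\,\E_x[T_F\wedge\sigma\wedge\zeta]+\varepsilon\pi\le C\pi .
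\]
Finally, \eqref{eq:markov} with $\tau=T_F\wedge\sigma$ and \eqref{eq:v-low} give $v(0,x)\ge c_K\pi$.
\end{proof}

\begin{corollary}\label{cor:survival}
Let $x\in\Omega$, $0<r\le D$, $t=\phi(r)$, $K\ge1$ and $U=\Omega\cap B_{r/K}(x)$. Then
\begin{gather}
S_{t/K}(x)+\P_x(\tau_{B_{r/K}(x)}<\zeta)+\nu(r)M_t(x)\le C_KS_t(x),\label{eq:S-up}\\
S_t(x)\le C_K\P_x(\tau_U>t),\qquad M_t(x)\le C_K\E_x[\tau_U\wedge t].\label{eq:S-loc}
\end{gather}
\end{corollary}

\begin{proof}
Let $\rho=\lambda r$, where $\lambda=\lambda(\Lambda,K)$ is so small that $12\Lambda\rho\le r/K$ and $T\phi(\rho)\le t/K$. Let $\sigma=\tau_{B_\rho(x)}\wedge\phi(\rho)$. Apply Proposition \ref{prop:key} at scale $\rho$ and integrate over $w\in B^*(x,\rho)$. This gives
\[
\P_x(\sigma<\zeta)+\nu(r)\E_x[\sigma\wedge\zeta]\le C_K\P_x(\tau_U>t)\le C_KS_t(x).
\]
Each of $S_t(x)$, $S_{t/K}(x)$ and $\P_x(\tau_{B_{r/K}(x)}<\zeta)$ is at most $\P_x(\sigma<\zeta)$. The assertions on $M_t$ follow from $M_t(x)\le\E_x[\sigma\wedge\zeta]+t\,\P_x(\sigma<\zeta)$, because $t\nu(r)\le\Lambda$ and $\sigma\wedge\zeta\le\tau_U\wedge t$.
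\end{proof}

Splitting the integral at $t/2$ and using \eqref{eq:S-up}, we obtain for $t\le\phi(D)$
\begin{equation}\label{eq:I}
I_t(x,y)\asymp M_t(x)S_t(y)+S_t(x)M_t(y),\qquad I_t(x,y)\ge tS_t(x)S_t(y).
\end{equation}

\section{Pointwise upper bounds}\label{sec:upper}

In this section we prove \eqref{eq:gen-up}. Paths with a long jump produce the second term, and the other paths are controlled by Lemma \ref{lem:exit}(ii). We first record a bound without spatial decay.

\begin{lemma}\label{lem:sup}
For $y,z\in\Omega$, $0<r\le D$ and $t=\phi(r)$ we have $p_\Omega(t/2;y,z)\le CS_t(y)/V(y,r)$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau_{B_r(y)}\wedge(t/4)$. Then $p_\Omega(t/2;y,z)=\E_y[p_\Omega(t/2-\sigma;X_\sigma,z);\sigma<\zeta]$. By (A1), the event $X_\sigma\in B_{2r}(y)$ contributes at most $C\P_y(\sigma<\zeta)/V(y,r)$. On its complement there is a jump of length at least $r$ at time $\sigma$. By the L\'evy system, (A3) and $\int p_\Omega(s;w,z)\mu(\mathrm dw)\le1$, this contributes at most $Cj(y,r)M_t(y)$. Now use \eqref{eq:S-up}.
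\end{proof}

\begin{proof}[Proof of \eqref{eq:gen-up}]
Normalize $r=t=1$ and let $R=|x-y|$. Lemma \ref{lem:sup}, the semigroup property and \eqref{eq:S-up} give $p_\Omega(1;x,y)\le CS_1(x)S_1(y)/V(x,1)$. This settles the case $R\le8$, in which $N(C,R)=1$ for large $C$.

Let $R>8$ and $\ell=R/(16m)$, where $m=m(\Lambda)\in\N$ is chosen below. Call a jump \emph{marked} if it is longer than $\ell$ and at least one of its endpoints lies in $B_{2R}(x)$. By (A3) and symmetry, $J\le Cj(x,R)$ on marked jumps. Let $\tilde p\le p_\Omega$ be the transition density of the process killed at $\zeta$ or at its first marked jump. The set of marked jumps is invariant under time reversal, so $\tilde p$ is symmetric. By the L\'evy system,
\begin{equation}\label{eq:meyer}
\begin{split}
p_\Omega(1;x,y)&\le\tilde p(1;x,y)+Cj(x,R)\int_0^1\!\!\iint p_\Omega(s;x,z)\,p_\Omega(1-s;w,y)\,\mu(\mathrm dz)\mu(\mathrm dw)\d s\\
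&=\tilde p(1;x,y)+Cj(x,R)\,I_1(x,y).
\end{split}
\end{equation}
Relations involving $\tilde p$ are understood for almost all pairs near $(x,y)$, with the marking kept fixed. This suffices, because $p_\Omega$ and $S_s$ are continuous in $\Omega$. For $S_s$ this follows by dominated convergence from $p_\Omega\le p$ and $\int p(s;x,z)\mu(\mathrm dz)=1$.

Consider a path from $x$ that has not been killed by time $1/2$ and is then outside $B_{R/2}(x)$. It leaves $B_1(x)$ before $\zeta$, at a point within distance $1+\ell<R/4$ of $x$. Afterwards it leaves the ball of radius $R/4$ around that point, with no jump longer than $\ell$. By \eqref{eq:S-up}, Lemma \ref{lem:exit}(ii) and \eqref{eq:scaling},
\[
\int_{\cX\setminus B_{R/2}(x)}\tilde p(\tfrac12;x,z)\mu(\mathrm dz)\le C_mS_1(x)\big(2^{-N(C,R)}+\nu(R)^m\big).
\]
The same holds with $y$ in place of $x$. Every $z$ lies outside $B_{R/2}(x)$ or outside $B_{R/2}(y)$. Moreover, $V(x,1)^{-1}+V(y,1)^{-1}\le CR^{\beta_3}/V(x,R)$ with $\beta_3=\beta_3(\Lambda)$. The semigroup property and Lemma \ref{lem:sup} therefore give
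\[
\tilde p(1;x,y)\le C_m\frac{S_1(x)S_1(y)}{V(x,R)}\,R^{\beta_3}\big(2^{-N(C,R)}+\nu(R)^m\big).
\]
By \eqref{eq:scaling} we have $N(C,R)\ge cR$, so $R^{\beta_3}2^{-N(C,R)/2}\le C$. Also $\nu(R)\le CR^{-1/\Lambda}$, so $R^{\beta_3}\nu(R)^m\le C\nu(R)$ once $m\ge1+\Lambda\beta_3$. Inserting this into \eqref{eq:meyer} and using $S_1(x)S_1(y)\le I_1(x,y)$ proves \eqref{eq:gen-up}.
\end{proof}

\begin{remark}\label{rem:free}
Condition (A4) entered this section only through \eqref{eq:S-up}. For $\Omega=\cX$ that inequality is trivial, since $S_t\equiv1$. Hence \eqref{eq:gen-up} holds for $p$ under (A1)--(A3) alone.
\end{remark}

\section{Pointwise lower bounds}\label{sec:lower}

In this section we complete the proof of Theorem \ref{thm:general} and deduce Theorems \ref{thm:heat} and \ref{thm:mixed}. Proposition \ref{prop:key} reduces lower bounds to points far from the boundary.

\begin{lemma}\label{lem:near}
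Let $x,y\in\Omega$, $0<\rho<D/4$ and $3T\phi(\rho)\le t\le K\phi(\rho)$. Then
\begin{equation}\label{eq:reduce}
p_\Omega(t;x,y)\ge c_KS_{\phi(\rho)}(x)S_{\phi(\rho)}(y)\inf_{z\in B^*(x,\rho),\,w\in B^*(y,\rho)}p_\Omega(t/3;z,w).
\end{equation}
If $|x-y|\le5\rho$, the infimum is at least $c_K/V(x,\rho)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:key}, $p_\Omega(t/3;x,\cdot)\ge c_KS_{\phi(\rho)}(x)/V(x,\rho)$ on $B^*(x,\rho)$, and likewise for $y$. The semigroup property gives \eqref{eq:reduce}. If $|x-y|\le5\rho$, then $|z-w|\le9\rho$ and Lemma \ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gen-low} and \eqref{eq:gen-jump}]
Normalize $r=t=1$ and let $R=|x-y|$. Fix $\rho=\rho(\Lambda)\le1/5$ with $3T\phi(\rho)\le1$. If $R\le5\rho$, Lemma \ref{lem:near} gives $p_\Omega(1;x,y)\ge cS_1(x)S_1(y)/V(x,1)$. This implies \eqref{eq:gen-low}. It also implies \eqref{eq:gen-jump}, because $\nu(1)I_1(x,y)\le CS_1(x)S_1(y)$ by \eqref{eq:I} and \eqref{eq:S-up}. So let $R>5\rho$.

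For \eqref{eq:gen-low} we estimate the infimum in \eqref{eq:reduce}. The points $z$ and $w$ are joined by a curve of length at most $2\Lambda R$. On this curve $\delta\ge\rho/(6\Lambda^2)$, by Lemma \ref{lem:geometry}(ii). Choose $n_0\in\N$ with $\phi(\rho/(6\Lambda^3))\ge1/(3n_0)$. Let $n=N(c_1,R)$, which we may assume to be finite, and define $s$ by $\phi(s)=1/(3n_0n)$. Then balls of radius $\Lambda s$ centred on the curve lie in $\Omega$. Moreover, $\phi(R/n)\le3n_0c_1\phi(s)$. If $c_1=c_1(\Lambda)$ is small, this gives $2\Lambda R/n\le s/(2\Lambda)$. Divide the curve into $n_0n$ equal pieces. Starting from $w$, apply \eqref{eq:step} on all pieces but the last, and (A2) on the last one. We obtain $p_\Omega(1/3;w,z)\ge c^{\,n_0n}/V(x,1)$, which proves \eqref{eq:gen-low}.

For \eqref{eq:gen-jump}, let $U=\Omega\cap B_\rho(x)$ and $W=\Omega\cap B_\rho(y)$. We keep only the paths that jump from $U$ into $W$ at time $\tau_U$ and then stay in $W$. By the L\'evy system, (A5) and \eqref{eq:S-loc},
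\begin{align*}
p_\Omega(1;x,y)&\ge\int_0^1\!\!\int_U\int_Wp_U(s;x,z)J(z,w)p_W(1-s;w,y)\,\mu(\mathrm dw)\mu(\mathrm dz)\d s\\
&\ge c\,j(x,R)\,\E_x[\tau_U\wedge1]\,\P_y(\tau_W>1)\ge c\,j(x,R)\,M_1(x)S_1(y).
\end{align*}
Exchanging $x$ and $y$ and using \eqref{eq:I} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:heat} and \ref{thm:mixed}]
By Lemma \ref{lem:verify}, Theorem \ref{thm:general} applies with $r=r_t$. It remains to compare $N$ with $R^2$, where $R=1\vee(|x-y|/r)$.

In both cases $\phi(sr)\ge s^2t$ for $s\le1$. Suppose that $R>1$ and $n\phi(Rr/n)\le Ct$. If $n\ge R$, it follows that $n\ge R^2/C$. If $n<R$, then $n$ and $R/n$ are bounded, and hence so is $R$. Thus $N(Ct,|x-y|)\ge cR^2$, and the upper bounds follow.

For the lower bounds, let $c_1<1$ be the constant inside $N$ in \eqref{eq:gen-low}. We claim that
\begin{equation}\label{eq:alt}
N(c_1t,Rr)\le CR^2\qquad\text{or}\qquad t\,\nu(r)\ge c/R .
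\end{equation}
In the first case \eqref{eq:gen-low} bounds the Gaussian term of $q_C$. In the second case \eqref{eq:gen-jump} does so, since by \eqref{eq:I} its right-hand side is at least $cR^{-d-3}r^{-d}S_t(x)S_t(y)$.

To prove \eqref{eq:alt}, let $n=\lceil2R^2/c_1\rceil$. In Theorem \ref{thm:heat},
\[
n\,\phi(Rr/n)=t\,\frac{R^2}n\Big(\frac nR\Big)^{2-\alpha}.
\]
If $(n/R)^{2-\alpha}\le2$, the first alternative holds. Otherwise $t\nu(r)=2-\alpha\ge\log2/\log(n/R)\ge c/R$. In Theorem \ref{thm:mixed}, the first alternative holds for $t\le1$, because $\phi(s)\le s^2$. The second holds for $t\ge1$.

Finally, let $\Omega$ be bounded in Theorem \ref{thm:heat}. Put $t_0=D^\alpha$ and $S=S_{t_0}$. The bounds just proved, together with \eqref{eq:I} and \eqref{eq:S-up}, give $p_\Omega(t_0;x,y)\asymp D^{-d}S(x)S(y)$. By Lemma \ref{lem:exit}(i) and \eqref{eq:S-up}, $S\ge c$ on $B^*(x,D/5)$, so $\|S\|_2^2\asymp D^d$. Let $\varphi\ge0$ be the normalized first eigenfunction. The eigenvalue equation shows that $\varphi$ is comparable to a multiple of $S$, and hence $\varphi\asymp D^{-d/2}S$. Thus $p_\Omega(t_0;x,y)\asymp\varphi(x)\varphi(y)$, and integration against $\varphi(x)\varphi(y)$ gives $e^{-\lambda_1t_0}\asymp1$. Applying the semigroup for the time $t-t_0$ proves the last assertion.
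\end{proof}

\section{Green function estimates}\label{sec:green}

In this section we prove Theorem \ref{thm:green} and Corollary \ref{cor:smooth}. Without (L2) we have no matching off-diagonal bounds for the heat kernel, so we decompose the Green function directly. Integrating the bound of Remark \ref{rem:free} in time gives, for $d\ge3$,
\begin{equation}\label{eq:G-free}
G_\Omega(z,w)\le C|z-w|^{\alpha-d},
\end{equation}
which is the upper bound of \cite[Theorem 1.4]{KKL23}.

\begin{proof}[Proof of Theorem \ref{thm:green}]
By scaling, let $r=1$. Write $S=S_1$ and $M=M_1$. By \eqref{eq:G-free}, $\sup_z\E_z\tau_U\le C$. Hence $\E_x\tau_U\le M(x)+CS(x)\le CM(x)$, and \eqref{eq:S-loc} gives the reverse inequality. Together with \eqref{eq:S-up}, this shows that
\begin{equation}\label{eq:tau}
\E_x\tau_U\asymp M(x)\le\frac{C}{2-\alpha}S(x).
\end{equation}
The same holds for $y$ and $W$. Now (U) gives \eqref{eq:J}, and under (L2) the first inequality in \eqref{eq:J} can be reversed. So it suffices to prove \eqref{eq:green}.

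Let $\omega_x$ be the distribution of $X_{\tau_U}$ under $\P_x$, restricted to the event $\tau_U<\zeta$. Define $\omega_y$ in the same way, using $W$. The strong Markov property, used in each variable, gives
\begin{equation}\label{eq:decomp}
G_\Omega(x,y)=\int G_W(z,y)\,\omega_x(\mathrm dz)+\iint G_\Omega(z,w)\,\omega_x(\mathrm dz)\,\omega_y(\mathrm dw).
\end{equation}
On $\Omega\setminus B_{1/4}(x)$ the measure $\omega_x$ has the density $2\int_UG_U(x,z')k(z',\cdot)\d z'$. Hence the first term in \eqref{eq:decomp} equals $2\cJ(x,y)$.

By (U) and \eqref{eq:tau}, this density is at most $CS(x)$. By \eqref{eq:S-up}, the total mass of $\omega_x$ is also at most $CS(x)$. Therefore
\[
\sup_w\int_{\Omega\setminus B_{1/4}(x)}|z-w|^{\alpha-d}\,\omega_x(\mathrm dz)\le CS(x),
\]
and likewise for $y$. On $B_{1/4}(x)\times B_{1/4}(y)$ we have $G_\Omega\le C$. So the second term in \eqref{eq:decomp} is at most $CS(x)S(y)$, and
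\[
2\cJ(x,y)\le G_\Omega(x,y)\le2\cJ(x,y)+CS(x)S(y).
\]
Finally, apply Lemma \ref{lem:near} with $\rho=1/5$ and integrate over $3T\rho^\alpha\le t\le4T\rho^\alpha$. This gives $G_\Omega(x,y)\ge cS(x)S(y)$.
\end{proof}

In smooth domains we identify $S_t$ with the help of barriers of the kind used in \cite{RoSe16}.

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The function $a$ is even, $0\le a\le\Lambda$, and
\[
L=-\kappa_\alpha\int_{\mathbb S^{d-1}}(-\partial_\omega^2)^{\alpha/2}\,a(\omega)\d\omega\qquad\text{with }\kappa_\alpha\asymp1 .
\]
Comparing symbols, ($\cE_\ge$) gives $\int|\omega\cdot e|^\alpha a(\omega)\d\omega\ge c$ for all unit vectors $e$. Hence $\int_{\{\omega\cdot e\ge c_1\}}a\ge c$ for some $c_1\in(0,1)$.

Let $r_0$ be a radius for the interior and exterior ball conditions of $\Omega$. Each $x\in\Omega$ lies in a ball of radius $r_0$ contained in $\Omega$. If $e$ points from $x$ to its centre, then $x+s\omega\in\Omega$ for $\omega\cdot e\ge c_1$ and $0<s\le c_1r_0$. This proves (L1).

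For the upper bound on $S_t$ we use the classical formula
\[
-(-\partial_s^2)^{\alpha/2}s_+^\gamma=\pi^{-1}\Gamma(1+\gamma)\Gamma(\alpha-\gamma)\sin\big(\pi(\gamma-\tfrac\alpha2)\big)s^{\gamma-\alpha}\qquad(s>0,\ 0<\gamma<\alpha).
\]
Let $\varrho(z)=(|z|-1)_+$. Fix $z_0=(1+s)e$ with $|e|=1$ and $0<s\le1/2$, and let $\ell(z)=(z\cdot e-1)_+$. At the point $z_0+h$ we have $0\le\varrho-\ell\le C(|h|^2\wedge|h|)$. Thus
\[
L\varrho^{3\alpha/4}(z_0)\ge L\ell^{3\alpha/4}(z_0)\ge cs^{-\alpha/4}.
\]
The difference $\varrho^{\alpha/2}-\ell^{\alpha/2}$ is at most $Cs^{\alpha/2-1}|h|^2$ for $|h|\le s/2$, and at most $C(|h|^\alpha\wedge|h|^{\alpha/2})$ everywhere. Since $L\ell^{\alpha/2}(z_0)=0$, condition (U) gives $L\varrho^{\alpha/2}(z_0)\le C\log(1/s)$. Replacing $\varrho$ by $\varrho\wedge1$ changes both values by a bounded amount. So there is $s_1>0$, independent of $\alpha$, such that
\[
\psi=2(\varrho\wedge1)^{\alpha/2}-(\varrho\wedge1)^{3\alpha/4}\qquad\text{satisfies}\qquad L\psi\le-1\quad\text{in }\{0<\varrho<s_1\}.
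\]
Let $\tau$ be the exit time from this annulus. Dynkin's formula gives $\E_z\tau+\E_z\psi(X_\tau)\le2\varrho(z)^{\alpha/2}$. Hence the probability of avoiding $\overline B_1$ up to time $1$ is at most $C\varrho(z)^{\alpha/2}$. By scaling, $S_t(x)\le C\delta(x)^{\alpha/2}t^{-1/2}$ for $t\le r_0^\alpha$. By monotonicity this extends to $t\le D^\alpha$.

For the lower bound, recall from \cite{Get61} that $(-\partial_s^2)^{\alpha/2}(\rho^2-s^2)_+^{\alpha/2}=\Gamma(1+\alpha)$ for $|s|<\rho$. Applying this on every line shows that $\E_z\tau_{B_1}\asymp(1-|z|)^{\alpha/2}$. The upper bound just proved, applied to $B_1$, gives for $\eta\le1$
\[
\E_z\tau_{B_1}\le C\sqrt\eta\,(1-|z|)^{\alpha/2}+C\,\P_z(\tau_{B_1}>\eta).
\]
Hence $\P_z(\tau_{B_1}>\eta)\ge c(1-|z|)^{\alpha/2}$ for a small fixed $\eta$. For $\rho\le r_0$ there is a ball $B\subset\Omega$ of radius $\rho$ with $\operatorname{dist}(x,B^c)=\delta(x)\wedge\rho$. By scaling, $S_t(x)\ge c(1\wedge\delta(x)^{\alpha/2}t^{-1/2})$ for $t\le\eta r_0^\alpha$. By \eqref{eq:S-up} this extends to $t\le D^\alpha$.

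It follows that $M_t\asymp tS_t$. The remaining assertions are now consequences of \eqref{eq:I}, \eqref{eq:green} and the first inequality in \eqref{eq:J}.
\end{proof}

\section{Failure of factorization}\label{sec:sharp}

In this section we show that the inequality $\nu(r)M_t\le CS_t$ from \eqref{eq:S-up} is sharp near a narrow tip. There the process survives essentially only by means of a long jump. We treat both operators of Theorem \ref{thm:sharp} together, with $\phi$ and $\nu$ as in Lemma \ref{lem:verify}. Constants have the dependence stated in that lemma.

\begin{lemma}\label{lem:tip}
There are $\theta\in(0,1)$ and $C$ such that the following holds for $\Omega=\Omega_\theta$. For every $0<r\le1$ there are points $x^\pm\in\Omega_\theta^\pm$ with $S_{\phi(r)}(x^\pm)\le C\nu(r)M_{\phi(r)}(x^\pm)$.
\end{lemma}

\begin{proof}
We consider the tip $e_d$. Let $t=\phi(r)$, $R_i=4^{-i}r$ and $x=(1-R_n/2)e_d$, where $n$ is large. For $0\le i\le n$ put
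\[
\sigma_i=\tau_{B_{R_i}(e_d)}\wedge\phi(R_i),\qquad u_i=\P_x(\sigma_i<\zeta).
\]
Let $i<n$. By \eqref{eq:tail}, the probability that $\sigma_{i+1}<\zeta$ and $X_{\sigma_{i+1}}\notin B_{R_i/2}(e_d)$ is at most $C\,16^i\nu(r)M_t(x)$.

Suppose instead that $\sigma_{i+1}<\zeta$ and $z=X_{\sigma_{i+1}}\in B_{R_i/2}(e_d)$. Let $\eta\le1-4^{-\alpha_0}$, so that $\phi(R_{i+1})+\eta\phi(R_i)\le\phi(R_i)$. If $\sigma_i<\zeta$, then one of two things happens. Either the process leaves $B_{R_i/2}(z)$ within the additional time $\eta\phi(R_i)$, or it lies in $\Omega\cap B_{R_i}(e_d)$ at the end of that time. By Lemma \ref{lem:exit}(i), the first event has conditional probability at most $1/64$ for small $\eta$. By (A1), the second has conditional probability at most $C_\eta\theta^{d-1}$. These constants do not depend on $\theta$, so we can fix $\theta$ with $C_\eta\theta^{d-1}\le1/64$. Thus
\[
u_i\le\tfrac1{32}u_{i+1}+C\,16^i\nu(r)M_t(x).
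\]
Iterating, we obtain $S_t(x)\le u_0\le32^{-n}+2C\nu(r)M_t(x)$. On the other hand, Lemma \ref{lem:exit}(i) gives $M_t(x)\ge c\,\phi(\delta(x))\ge c\,16^{-n}t$. Hence $32^{-n}\le\nu(r)M_t(x)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\theta$ be as in Lemma \ref{lem:tip}. The domain $\Omega_\theta$ is uniform, with a constant depending only on $\theta$ and $d$. Distances between points of $\Omega_\theta^+$ and points of $\Omega_\theta^-$ lie in $[3/2,2]$.

(i) Take $x=x^+$ and $y=x^-$ from Lemma \ref{lem:tip} with $r=1$, and let $\bar x=-\bar y=\frac78e_d$. By \eqref{eq:green2},
\[
G(x,y)\ge c(2-\alpha)M_1(x)M_1(y)\ge\frac c{2-\alpha}S_1(x)S_1(y).
\]
By \eqref{eq:green2} and \eqref{eq:S-up}, we also have $G(x,\bar y)\le CS_1(x)$, $G(\bar x,y)\le CS_1(y)$ and $G(\bar x,\bar y)\ge c$. This proves (i).

(ii) Take $x=x^+$ from Lemma \ref{lem:tip} with $r=t^{1/2}$, and any $y\in\Omega_\theta^-$. By Theorem \ref{thm:mixed} and \eqref{eq:I},
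\[
p_{\Omega_\theta}(t;x,y)\ge c\,M_t(x)S_t(y)\ge c\,t^{\alpha/2}S_t(x)S_t(y).
\]
The same theorem for $\Omega=\Rd$ gives $p(t;x,y)\le Ct$, and (ii) follows.
\end{proof}

\end{document}
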